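# Graph Reconstruction in Few Rounds of Distance Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much adaptivity is needed to reconstruct a hidden graph from distance queries. We prove that every randomized algorithm working in $R$ rounds needs $n^{5/4}/(\log n)^{O(R)}$ queries, even on graphs of maximum degree 3. Near-linear reconstruction is therefore impossible in $o(\log n/\log\log n)$ rounds. In that range our hard graphs have diameter $n^{o(1)}$, and we show that such graphs can be reconstructed with $n^{1+o(1)}$ queries when more rounds are allowed. Adaptivity thus saves a polynomial factor.

## 1 Introduction

Mapping a network from delay measurements has two costs. One is the number of measurements. The other is the number of times we must wait for answers before choosing what to measure next. A network can perform many measurements at once, and it changes while it is being measured, so we would like to use a few large batches. Can a near-linear number of measurements be enough in that case?

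**The problem.** A connected, unweighted graph $G=(V,E)$ with $n$ vertices is hidden. We know $V$, and a query $(u,v)$ returns the distance $\delta(u,v)$. The goal is to output $E$. An algorithm *works in $R$ rounds* if it submits its queries in $R$ batches, each chosen from its random bits and the answers to earlier batches. Computation is free. General graphs require $\Omega(n^2)$ queries [14], so we assume that the degree is bounded.

**Related work.** Mathieu and Zhou [11] used the centers of Thorup and Zwick [15] to reconstruct degree bounded graphs with $\tilde O(n^{3/2})$ queries, and asked whether this is tight. Kannan, Mathieu and Zhou [10] showed that $n^{1+o(1)}$ queries suffice to verify a given graph, and asked whether reconstruction can also be near-linear. Buraczewski and Gawrychowski [8] recently reached $n^{4/3+o(1)}$ queries, with an algorithm that includes a breadth-first exploration. The best published lower bound is $\Omega(n\log n)$, due to Bastide and Groenland [6].

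Rounds were studied by Afshar et al. [3], who parallelized the choice of centers, and by Mathieu and Zhou [12], who gave a two-round algorithm with $\tilde O(n^{5/3})$ queries. The algorithm of [11] can itself be run in four rounds (see the remark in Section 3). To our knowledge, nothing excluded an algorithm with $n^{1+\varepsilon}$ queries and a number of rounds depending only on $\varepsilon$.

**Our results.** In Section 2, we prove a polynomial lower bound. Any algorithm working in $o(\log n/\log\log n)$ rounds needs $n^{5/4-o(1)}$ queries. Moreover, an algorithm with $n^{5/4-\varepsilon}$ queries needs $\Omega(\varepsilon\log n/\log\log n)$ rounds. This gives a negative answer to the question of [10] for all algorithms with few rounds.

In Section 3, we give a short deterministic algorithm that uses $n^{1+o(1)}$ queries and $n^{o(1)}$ rounds on degree bounded graphs of diameter $n^{o(1)}$. This class contains our hard graphs, so the lower bound is caused by the lack of adaptivity alone.

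Our lower bound says nothing about algorithms with unrestricted rounds, and we do not know whether it is tight. For each constant $R\ge4$, the optimal exponent lies between $5/4$ and $3/2$.

**Other models.** Trees can be reconstructed with quasilinearly many relative-distance or path queries in logarithmically many rounds [2]. Rounds have also been studied for learning partitions [9] and for local search [7]. A betweenness query [1] is simulated by three distance queries, so our lower bound applies to that oracle too.

Our proof uses three known ideas. Eliminating one level of an instance per round is standard [4,13]. The cost of sorting vertices into many indistinguishable groups underlies the lower bound for approximate reconstruction in [11]. Bastide [5] (see also [8]) constructed vertex sets that are hard to reconstruct using only queries inside the set. Our task is to hide the outside vertices that would help.

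## 2 Degree Bounded Graphs

**Theorem 1.** *There is a constant $C$ such that the following holds for all large $n$ and all $R\ge1$. Suppose that a randomized algorithm works in $R$ rounds and reconstructs, with probability at least $2/3$, every connected $n$-vertex graph of maximum degree 3 and diameter at most $(\log n)^{CR}$. Then it makes at least $n^{5/4}/(\log n)^{CR}$ queries in the worst case.*

By Markov's inequality, the same bound, with a larger $C$, holds for always-correct algorithms when rounds and queries are counted in expectation.

Here is the idea, with $g\approx n^{1/4}$. The unknown edges lie inside about $g^3$ *rows*, each of size about $g$. From almost every vertex, the members of a row are at the same distance up to one, apart from a single exception. Each unknown edge then costs about $g$ queries.

Some vertices do see a row unevenly. We put them in one of about $g^2$ *exchanges*, chosen at random. The row is attached to its exchange by long *wires*, which pass through the unknown edges of an earlier level of rows. To match rows with exchanges, an algorithm can do one of three things:

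- try the pairs, at a cost of about $g^5$ queries;
- find a good fraction of the earlier edges, again at a cost of about $g^5$;
- follow a wire, which takes too many rounds.

The first level is easy, and solving one level makes the next one easy. We therefore use $R+2$ levels.

### 2.1 Fans, Cascades, Exchanges and Wires

Let $L=\lceil\log_2n\rceil$ and $J=R+2$. We may assume $J\le L$, since otherwise the theorem is trivial. Let $B$ be the power of two in $[32L^2,64L^2)$. Put $w_j=(128B)^{J-j}$ for $0\le j\le J$, and $W=4w_0$. Let $g\ge W^5$ be a power of two, to be fixed later, and put
$$K=8Bg^3,\qquad N=g^2W^3,\qquad M_j=4gw_j\le gW.$$

A *fan* is a rooted tree in which the root has one child, every other vertex has at most two children, and all leaves have depth exactly $L$. It can have any positive number of leaves up to $2^{L-1}$.

We build graphs $G_0\subset\dots\subset G_J$. A vertex has *level $j$* if it first appears in $G_j$. Each level $j$ has $K$ *rows*, indexed by $[8B]\times[g]^3$, and each row consists of $M_j-1$ vertices called *pins*. The graph $G_0$ is a fan. Its leaves are the pins of level 0 and $J(K+N)$ further vertices called *entries*. Its diameter is at most $c_0=2L$.

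Now let $j\ge1$. We call $G_{j-1}$ the *core*; its diameter is at most $c=c_{j-1}$. Write $M=M_j$ and $w=w_{j-1}$, and put
$$\Lambda=c+4L,\qquad \ell=(8B+1)\Lambda+8B,\qquad D=2\ell+4L,\qquad H=2LD.$$
We obtain $G_j$ by adding the following objects.

**Cascades.** Each row of level $j$ has a *cascade*, with hubs $h_0,\dots,h_D$. The hub $h_0$ is an entry reserved for this row. For each $a\in[D]$, vertices $m_{a,1},\dots,m_{a,M-1}$ are the leaves of a fan rooted at $h_{a-1}$ and also of a fan rooted at $h_a$. Put
$$F_a=2H-(2L-1)a,\qquad\text{so that } F_D=H+D.$$
*Column $i$* is a path of length $F_0-L-D$ ending at the $i$-th pin $p_i$ of the row. A *rung*, which is a path of length $D$, joins $m_{a,i}$ to the vertex of column $i$ at distance $F_{a-1}-L-D$ from $p_i$. The $M$ vertices $h_D,p_1,\dots,p_{M-1}$ are the *outlets* of the cascade.

**Exchanges.** There are $N$ exchanges, each with $M$ *terminals*. Every terminal is the root of two fans.

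- The first has one leaf for each other terminal. Leaf $i'$ of terminal $i$ is identified with leaf $i$ of terminal $i'$.
- The second has $K/N$ leaves, called *ports*.

The ports of an exchange are divided into $K/N$ *slots*, each containing one port of every terminal. One terminal is joined by a path of length $H$ to an entry reserved for the exchange.

**Links.** A *link* is a path with a *position* in $\{0,\dots,8B\}$ and an *address* in $[g]^4$. Positions divisible by 8 are *checkpoints*, and the links there are *tokens*. A checkpoint has $w/4$ tokens of each address, hence $KM$ tokens in total. Every other position has $w$ links of each address.

The left ends of the tokens at position 0 are the $KM$ outlets. The right ends of those at position $8B$ are the $KM$ ports. A link has length $\Lambda$, except that a link starting at a pin of level $j$ has length $\Lambda+H$.

All other ends of links are new vertices called *sockets*. For a link with position $s$ and address $\alpha_1\alpha_2\alpha_3\alpha_4$, the left socket belongs to row $(s,\alpha_1\alpha_2\alpha_3)$ of level $j-1$, and the right socket to row $(s+1,\alpha_2\alpha_3\alpha_4)$. Each socket $x$ is joined to its own pin $p(x)$ in that row by a path of length $H$, called its *stem*. A row receives at most $2gw$ sockets, so it has enough pins.

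**Wires.** Everything so far is fixed and known to the algorithm. A *wire* consists of one link at each position, with consecutive links joined by an edge between two sockets of the same row. These edges are called *jumpers*. Every outlet starts one wire. The *wiring* of level $j$ is drawn as follows, independently of the other levels.

1. Match the rows of level $j$ to the $K$ slots uniformly at random. For each row, match its wires to the ports of its slot uniformly at random.
2. At each checkpoint other than $0$ and $8B$, match wires to tokens uniformly at random.
3. Call the interval between consecutive checkpoints a *window*. For each wire and window, let $\alpha,\beta$ be the addresses of its left and right tokens, and draw $z\in[g]^4$ uniformly. The nine blocks of four consecutive digits of $\alpha z\beta$ are the addresses of its links in this window. These nine links form a *route*, and the middle seven are *interior*.
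4. For each interior position and address, assign distinct links uniformly at random to the wires requesting them.

All these choices are independent. If an address is requested more than $w$ times, we use a fixed successful outcome instead. Section 2.4 shows that this is very unlikely. A wire has length $\ell$ if it starts at $h_D$, and length $\ell+H$ otherwise.

The graph $G_j$ has maximum degree 3. Every new vertex is within distance $3H$ of the core, so we may take $c_j=c+6H$. Hence $c_J=L^{O(R)}$.

The graph $G_J$ has at most $g^4L^{aR}$ vertices, for an absolute constant $a$. We take $g$ to be the largest power of two with $g^4L^{aR}\le n/2$. If this fails to give $g\ge W^5$, then $n\le L^{O(R)}$ and the theorem is trivial. Finally, we reach exactly $n$ vertices by hanging a known balanced binary tree from the root of $G_0$. Queries involving this tree reduce to queries involving the root, so we ignore it.

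### 2.2 From Probes to Graph Reconstruction

Let $O_j$ be the graph formed by the edges added at level $j$, and let $\delta_j$ be its metric. Core vertices appear in $O_j$ only as leaves. We divide the vertices of level $j$ into *parts*: the cascades, the exchanges, and the links. A link includes its sockets and stems. An exchange includes its ports and its path to the core, and a cascade includes its outlets.

A component of $O_j$ either contains exactly one exchange or is a single unused link. The *body* of a row consists of its cascade and the links of its wires.

**Definition.** A *probe* at level $j$ is a pair of distinct parts $X,Y$ of that level. Its answer lists $\delta_j(u,v)$, possibly infinite, for all $u\in X$ and $v\in Y$. If one part is a cascade and the other lies on one of its wires, the answer also names that wire. A probe *opens* row $t$ if one part is the cascade of $t$ and the other lies in the same component but outside the body of $t$.

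The answer to a probe depends only on the wiring of its own level. We prove the next two propositions in Sections 2.3 and 2.4.

**Proposition 2.** *Suppose that the wiring of level 1 is known. Then $Q$ distance queries in $R$ rounds can be simulated by $2R$ rounds of probes. For $j\ge2$ and $r\ge0$, the first $2r+1$ rounds contain at most $100Q+(gW)^2Z$ probes at level $j$. Here $Z$ is the number of rows of level $j-1$ opened in the first $2r-1$ rounds, with $Z=0$ if $r=0$.*

**Proposition 3.** *Let $g^3\le T\le g^5/(16L^4)$ and $\varepsilon=20TL^3/(g^5W^2)$. Consider a deterministic strategy that makes at most $T$ probes at level $j$, in at most $2L$ rounds. The expected number of rows it opens is at most $\varepsilon K$. It outputs the wiring of level $j$ with probability at most $\varepsilon+1/L$.*

*Proof of Theorem 1.* It suffices to consider a deterministic algorithm running on our random graph. Put
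$$\rho=3200BL^4,\qquad T_j=\rho^{\,j-J}\frac{g^5}{16L^4}\quad(2\le j\le J).$$
Since $16L^4\rho^R\le W^3\le g$, every $T_j$ is in the range of Proposition 3. Let $\varepsilon_j$ be the corresponding value of $\varepsilon$. Suppose that $100Q\le T_2$. We reveal level 1 and apply Proposition 2.

For each $j\ge2$, consider the first $2j-3$ rounds of the simulation, cut off before the number of probes at level $j$ would exceed $T_j$. Once the other wirings are fixed, this is a strategy as in Proposition 3. By Markov's inequality and a union bound, with probability at least $9/10$ it opens at most $10J\varepsilon_jK$ rows of level $j$, simultaneously for all $j$.

In that event no cutoff occurs. For $j=2$, the first round has at most $100Q\le T_2$ probes. Inductively, the number of probes at level $j+1$ in the first $2j-1$ rounds is at most
$$100Q+(gW)^2\cdot10J\varepsilon_jK=100Q+1600JBL^3\,T_j\le T_{j+1}.$$
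Since $2J-3>2R$, the strategy for level $J$ then runs the whole algorithm. By Proposition 3, the algorithm succeeds with probability at most $1/10+\varepsilon_J+1/L<2/3$.

A successful algorithm therefore has $Q>T_2/100=g^5/L^{O(R)}\ge n^{5/4}/L^{O(R)}$. ∎

### 2.3 Simulation of Distance Queries

We need three lemmas about distances, which are proved in Appendix A.

**Lemma 4.** *Let $t$ be a row of level $j\ge1$.*

*(a) The $\delta_j$-distance between two vertices of the body of $t$ depends only on their places in the body. It does not depend on the slot of $t$ or on which links carry its wires.*

*(b) If two vertices of level $j$ lie outside the cascade of $t$ and its tokens at position 0, then no shortest path between them in $O_j$ meets that cascade.*

*(c) The $\delta_j$-distances within a single part do not depend on the wiring.*

Let $u$ have level $j\ge1$. Its *public gates* are the following core vertices.

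- If $u$ lies in a cascade or an exchange, its only public gate is the entry of that part.
- If $u$ lies in a link, it has one public gate for each end of the link. This is $p(x)$ if the end is a socket $x$. Otherwise it is the entry of the part containing that end.

For a public gate $a$, let $\lambda(u,a)$ be the distance from $u$ to $a$ in $O_j$ without jumpers. This value is known.

If a socket $x$ of the link of $u$ has a jumper $xx'$, then $p(x')$ is a *hidden gate* of $u$. Let $\lambda(u,p(x'))$ be the length of the path that goes from $u$ to $x$ inside the part, crosses the jumper, and follows the stem of $x'$. Note that
$$\lambda(u,p(x'))\ge\lambda(u,p(x))+1. \tag{1}$$

**Lemma 5.** *The core $G_{j-1}$ is an isometric subgraph of $G_j$. If a shortest path in $G_j$ starts at a vertex $u$ of level $j$ and meets the core, then it first does so at a gate $a$ of $u$, after $\lambda(u,a)$ steps.*

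We may therefore write $\delta$ for the metric of every $G_j$. The *strand* of a pin $p_i$ consists of column $i$, its rungs, the vertices $m_{a,i}$, and the links of the wire starting at $p_i$.

**Lemma 6.** *Let $p,p'$ be pins of a row $t$ of level $j\ge1$, and let $b\in G_j$ satisfy $\delta(b,p')>\delta(b,p)+1$. Then $b$ has level $j$ and $\delta(b,p)=\delta_j(b,p)$. Moreover, either $b$ lies in the strand of $p$, or $b$ lies in the component of $t$ in $O_j$ but outside the body of $t$.*

*Proof of Proposition 2.* For a query $(u,v)$, let $S$ be the closure of $\{u,v\}$ under taking public gates. Gates are pins or entries, and a pin has at most one gate, which is an entry. Thus $|S|\le10$, and only $u$ and $v$ can lie in links.

Each round of queries becomes two rounds of probes. In the first, we probe all pairs of distinct parts of the same level that meet $S$. In the second, we apply two rules for $j\ge2$.

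- **Rule A.** For each newly opened row of level $j-1$, probe all pairs of links of level $j$ that have a socket in it. This takes at most $(gW)^2$ probes and reveals all jumpers in that row.
- **Rule B.** Let $x$ be a socket of a link of level $j$ meeting $S$, and let $t$ be the row of $x$. Whenever a vertex of $S$ lies in the strand of a pin $p(y)\ne p(x)$ of $t$, probe the links of $x$ and $y$. This reveals whether $xy$ is a jumper.

The condition in Rule B is known after the first round, because $p(x)\in S$. Apart from Rule A, each query causes at most $45+40\le100$ probes. Rows are opened only in odd rounds. This proves the bound on the number of probes.

We now show that all distances within $S$ can be computed, by induction on the larger level $j$ of the two vertices $u',v'\in S$. For $j\le1$ the graph is known, so let $j\ge2$. If one of the vertices has level below $j$, regard it as its own public gate, with $\lambda=0$. By Lemma 5, $\delta(u',v')$ is the minimum of $\delta_j(u',v')$, when both have level $j$, and the terms
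$$\lambda(u',a)+\delta(a,b)+\lambda(v',b), \tag{2}$$
where $a$ and $b$ range over their gates.

The value $\delta_j(u',v')$ is known from a probe or from Lemma 4(c). Terms with two public gates are known by induction. Every term is the length of a walk, so it suffices to show that we discover a smallest one.

Choose a smallest term with as few hidden gates as possible. Suppose that $a=p(x')$ is hidden, with jumper $xx'$ in row $t$. By (1) and our choice, $\delta(b,p(x))>\delta(b,a)+1$. Lemma 6 applies at level $j-1$ and gives $\delta(a,b)=\delta_{j-1}(a,b)$.

*Case 1: $b$ is public,* so $b\in S$. If $b$ is in the strand of $a$, Rule B finds $xx'$. Otherwise the first round opens $t$, so Rule A finds $xx'$. In both cases $\delta_{j-1}(a,b)$ is known from the first round or from Lemma 4(c).

*Case 2: $b=p(y')$ is hidden,* with jumper $yy'$. If $b=a$, then $x=y$, and the public gates $p(x),p(y)$ give a smaller term. So $b$ is not in the strand of $a$. By Lemma 6, it belongs to another row in the component of $t$. Both cascades meet $S$, so their probe opens both rows and gives $\delta_{j-1}(a,b)$. Rule A finds both jumpers. ∎

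### 2.4 Analysis of the Probes

We prove Proposition 3. We take a small random sample of rows and reveal everything except how their wires continue across each window. We then show that the strategy learns this in only a few windows.

**Test rows and shadows.** Draw *test rows* $t_1,\dots,t_L$ of level $j$ independently and uniformly. Order the $M$ wires of each test row at random. The $b$-th wires of these rows form *bundle $b$*, in which *wire $h$* is the one from $t_h$.

For every bundle, every window and all $h\ne h'$, add a *shadow* route from the left token of wire $h$ to the right token of wire $h'$. Draw its string $z$ afresh. Choose its interior links uniformly among the links with the required addresses that are still free. Shadows carry no jumpers and exist only in the analysis. Each bundle now has $L^2$ routes in each window, of which $L$ are *real*.

The setup *fails* if two test rows use the same exchange, or if wires and shadows together request some interior address more than $w$ times.

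The first event has probability at most $L^2/N$. For the second, fix all tokens and bundles. The requests for a given position and address are then independent. Real routes contribute $w/4$ in expectation, because token addresses are evenly distributed. Shadows contribute at most $ML^2/g\le w/4$, because every interior address contains a digit of $z$. A Chernoff bound gives probability at most $e^{-w/6}\le n^{-3}$ for each position and address. So the setup fails with probability at most $(L^2+1)/N$.

**The frame.** Suppose that the setup succeeds. The *frame* consists of:

- the test rows and the order of their wires;
- the complete wiring of all other rows;
- the set of tokens of each bundle at each checkpoint;
- all routes of each bundle, without saying which are real.

Given the frame, the outcome is described by one bijection for each bundle and window, from its $L$ left tokens to its $L$ right tokens. There is one constraint. The compositions of these bijections must give, in all bundles, the same matching $\tau$ of the test rows to their $L$ slots.

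All choices satisfying the constraint are equally likely. Indeed, Steps 1–3 and the shadow strings are uniform. The probability of the assignment of links depends only on the number of requests for each position and address, which the frame determines.

**Classes and labels.** We will *read* some of the bijections, that is, reveal them. The unread windows of a bundle cut its checkpoints into intervals called *stretches*.

Give each link on a route an *owner*. A token owns itself. The first four interior links belong to the left token, and the last three to the right token. The address of an interior link then depends only on its owner and on $z$. We form the following *classes* of parts.

- The *source* contains the test cascades and the links whose owner is in the first stretch of a bundle.
- The *sink* contains the links whose owner is in the last stretch of a bundle. It also contains every part that is in the component of a test row but outside that row's body.
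- Each remaining stretch gives an *inner* class, containing the links whose owner is in that stretch.

A link on a route has *label $h$* if its owner lies on wire $h$. Any other part in a class has label $h$ if it lies in the component of $t_h$.

**Processing a round.** A probe is a *collision* if its parts lie in different classes, unless they are links of one route and at least one of them is interior. If the round contains a collision, we *stop*.

Otherwise, call an unread window *hit* if one of its interior links occurs in a probe whose two parts both lie in classes. If some bundle has more than $8L$ hit windows, we stop. If not, we read all hit windows and update the classes. A bundle has at most $16L^2<B$ windows read in total, so it always keeps an unread window.

**Lemma 7.** *Until we stop, all answers are determined by the frame and the bijections that have been read.*

*Proof.* A part in no class is either an unused link or lies in a component without test rows. The frame determines the answer to any probe involving it.

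For any other probe, both parts are in the same class after reading. We know for each link involved whether it is used. If it is on a test wire, we also know how that wire runs through the stretch. Different test rows lie in different components.

In an inner class, two used links are therefore either in different components or on the same wire. In the latter case, Lemma 4(b) shows that distances are measured along the wire. In the source, we know the places of the parts in their bodies, and Lemma 4(a) applies. In the sink, Lemma 4(b) lets us delete the test cascades. The test wires then become pendant trees, and we know where the relevant ones are attached. ∎

The probes, the windows we read and the decision to stop thus depend only on revealed information. Conditioned on that information, the unread bijections remain uniform subject to the constraint. This has two consequences.

**(U)** The matching $\tau$ is uniform. After omitting any one unread window from each bundle, the remaining unread bijections are uniform and independent, and also independent of $\tau$.

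**(L)** Two parts in different classes have the same label with probability $1/L$. Indeed, the labeling of the source is fixed, while by (U) the labelings of the inner stretches and of the sink are independent and uniform.

**Lemma 8.** *We stop because of a collision with probability at most $16TL^3/(g^5W^2)$.*

*Proof.* By (L), the first collision has two different labels with conditional probability at least $1/2$. One of its parts is outside the sink. It therefore suffices to bound the probability of the following event $\mathcal E$: some probe $\{X,Y\}$ has labels $h\ne h'$, the part $X$ is a test cascade or lies on a route of a bundle, and $X,Y$ are not interior links of the same route.

For this bound we drop all conditioning on the frame. We fix the wiring instead, which fixes the probes. The test rows, their orders and the shadow strings remain independent and uniform. In particular, wire $h$ of a given bundle is uniform among all wires, so each of its tokens has a uniform address.

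There are two ways for $X$ to have label $h$.

- It lies in the body of $t_h$. This has probability at most $1/K$.
- It is an interior link of a shadow and has its owner on a wire of $t_h$. At the position of $X$ there are at most $ML$ such shadows, and each has the address of $X$ with probability $g^{-4}$.

The total is at most $1/K+ML/g^4\le2WL/g^3$. Likewise, the total for $Y$ to have label $h'$ is at most $1/N+ML/g^4\le2/N$.

In each term of this union bound, the conditions on $X$ and on $Y$ involve different test rows and different shadow strings, so they are independent. Hence
$$\Pr[\mathcal E]\le2T\cdot L^2\cdot\frac{2WL}{g^3}\cdot\frac2N=\frac{8TL^3}{g^5W^2}.\qquad∎$$

**Lemma 9.** *We stop because of too many hit windows with probability at most $1/N$.*

*Proof.* Fix a bundle and suppose that it causes the stop. Number its currently unread windows $1,\dots,q$. Choose hit windows $s_1<\dots<s_L$ with $s_1\ge3$, $s_L\le q-2$ and $s_{h+1}\ge s_h+4$. For each $h$, choose a probe that hits $s_h$.

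This probe is not a collision, and the two stretches next to $s_h$ are inner. So both its parts are links of this bundle, owned by tokens in those two stretches. The routes involved lie between windows $s_h-1$ and $s_h+1$, and are therefore different for different $h$.

Name the two links $X_h,Y_h$ so that $Y_h$ is interior to window $s_h$, and its address uses a digit of its route's string $z$ that the address of $X_h$ does not use. This is possible because the seven interior links of a route use seven different nonempty sets of digits of $z$.

Now apply (U), omitting window $q$. First expose all remaining bijections except those numbered $s_h-2$. With probability $(1-1/L)^L\ge1/4$, every $Y_h$ is on a shadow. Then expose $s_1-2,s_2-2,\dots$ in order. Each exposure makes the label of the corresponding $X_h$ uniform.

So, with conditional probability at least $L^{-L}/4$, the following event $\mathcal F$ holds. There are probes $\{X_h,Y_h\}$, for $h\in[L]$, such that:

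- $X_h$ lies on a route of this bundle and has label $h$;
- $Y_h$ lies on a shadow of this bundle and uses a digit of it that $X_h$ does not use;
- no shadow is used for two values of $h$.

To bound $\Pr[\mathcal F]$, fix the wiring as in Lemma 8. For each $h$ there are at most $2T$ ordered probes. The link $X_h$ is on wire $h$ or on one of $L-1$ shadows, and each alternative has probability at most $g^{-4}$. There are at most $L^2$ choices for the shadow of $Y_h$, and its extra digit has the required value with probability $1/g$.

Different values of $h$ involve different test rows and different shadow strings. Thus $\Pr[\mathcal F]\le(2TL^3/g^5)^L$, and this bundle causes the stop with probability at most
$$4\left(\frac{2TL^4}{g^5}\right)^L\le4\cdot8^{-L}\le\frac4{n^3}.$$
A union bound over the $M$ bundles finishes the proof. ∎

*Proof of Proposition 3.* Since $T\ge g^3$, the probability that the setup fails or that we stop is at most
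$$\frac{L^2+2}{N}+\frac{16TL^3}{g^5W^2}\le\varepsilon.$$
A probe that opens $t_1$ has one part in the source and the other in the sink, so it is a collision. Hence $t_1$ is opened with probability at most $\varepsilon$. As $t_1$ is uniform and independent of the wiring, this proves the first claim.

If the setup succeeds and we never stop, the output is determined by revealed information, by Lemma 7. By (U), $\tau$ is still uniform, so the output is correct with probability at most $1/L!$. ∎

## 3 Degree Bounded Graphs of Small Diameter

**Theorem 10.** *Given bounds $\Delta\ge2$ on the degree and $d$ on the diameter, a deterministic algorithm reconstructs the graph with $n\omega$ queries in $\omega$ rounds, where $\omega=2^{O(\sqrt{\log n\cdot\log(\Delta d)})}$.*

For $R=o(\log n/\log\log n)$, the graphs of Theorem 1 have $\Delta d=n^{o(1)}$. They require $n^{5/4-o(1)}$ queries in $R$ rounds, yet $n^{1+o(1)}$ queries suffice in $n^{o(1)}$ rounds.

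The algorithm refines Voronoi cells recursively, as in the verification algorithm of [10]. As in [8], it finds neighbors by searching the current cells, and it controls clusters only near the centers. The diameter bound lets us choose the centers greedily.

We maintain a family of *cells*, each of size at most $m$. For every vertex, we know either its neighbors or a *home* cell containing it and all its neighbors. The neighbors of any vertex can thus be found in one round with at most $m$ queries. Initially $V$ is the only cell and $m=n$.

Let $\kappa=\lceil\sqrt{\log n/\log(\Delta d)}\,\rceil$ and $s=n^{1/\kappa}$. Write $N_3(A)$ for the set of vertices within distance 3 of $A$. In each of $\kappa$ phases, we apply the following procedure to all cells in parallel. We then replace the cells by the returned sets, and $m$ by $m/s$.

**Refine**$(U)$

1. Let $A$ consist of one arbitrary vertex.
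2. Find $N_3(A)$ using the current homes, and query all new pairs in $N_3(A)\times U$.
3. For $x\in N_3(A)$, let $C_x=\{v\in U:\delta(x,v)<\delta(A,v)\}$.
4. If some $|C_x|>m/s$, add $x$ to $A$ and go to Step 2. Otherwise return the sets $C_x$.

*Proof of Theorem 10.* We first update the homes. Let $v$ have home $U$. If $\delta(A,v)\le2$, then its neighbors were found in Step 2. Otherwise some $x\in N_3(A)$ satisfies $\delta(x,v)=\delta(A,v)-3$. Every $y$ equal or adjacent to $v$ lies in $U$ and satisfies
$$\delta(x,y)\le\delta(A,v)-2<\delta(A,y).$$
So $C_x$ is a home for $v$. After $\kappa$ phases we have $m=1$. No cell can then be a home, so all edges are known.

The sum $\sum_{v\in U}\delta(A,v)$ starts at no more than $md$, and each addition to $A$ lowers it by more than $m/s$. Therefore $|A|\le sd+1$ and $|N_3(A)|\le4sd\Delta^3$. A call takes $O(sd)$ rounds and $O(sd\Delta^3m)$ queries.

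Each phase multiplies the product of $m$ and the number of cells by at most $4d\Delta^3$. In total we use $O(\kappa\,ns\,(4d\Delta^3)^\kappa)$ queries and $O(\kappa sd)$ rounds, as claimed. ∎

**Remark.** The algorithm of [11] selects its centers in $O(\log n)$ iterations, estimating cluster sizes from samples of $\tilde O(\sqrt n)$ vertices. One can draw a single sample for each iteration in advance and query all the samples against $V$ in the first round. The selection then needs no further queries. Three more rounds query the centers against $V$, their 2-neighborhoods against $V$, and the pairs inside each cell. This gives $\tilde O(n^{3/2})$ queries in four rounds, with high probability.

## A Proofs of the Distance Lemmas

### A.1 Proof of Lemma 4

Two ports of the same slot belong to different terminals, so their distance inside the exchange is exactly $4L$. A path between them that leaves the exchange traverses two wires and is longer. Thus, for distances within a body, the rest of the component acts as a clique with edge length $4L$ on the ports of its slot. This proves (a).

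A path as in (b) that meets the cascade traverses two of its tokens at position 0. At least one of them has length $\Lambda+H$. But the sockets of these two tokens are joined through the exchange by a path of length at most $D<H$. This proves (b).

For a cascade or a token at position 0, (c) follows from (a). For any other part, (b) lets us delete all cascades. Every wire then becomes a pendant tree, so shortest paths stay inside the part. ∎

### A.2 Proof of Lemma 5

A path in $O_j$ between distinct core vertices contains a whole link or a whole stem. Its length exceeds $c$, so the core is isometric.

Next we claim that every path from $h_0$ to $h_D$ inside a cascade has length at least $H$. Without rungs, it has at least $2LD=H$ edges. Otherwise it uses at least two whole rungs, which have $2D$ edges.

To count the other edges, give $h_a$ height $(2L-1)a$ and interpolate linearly along the fans. Keep the height constant along each rung. On a column, interpolate between consecutive rungs and keep it constant after the last one. Each edge outside the rungs changes the height by at most one, so the path has at least $(2L-1)D$ such edges. This proves the claim.

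Now take a shortest path from $u$, let $y$ be its first core vertex, and follow it backwards from $y$. Suppose that it traverses a link from one end to the other, and consider the first such link.

If the near end is a socket, a port or $h_D$, then the path has already made at least $H$ steps. If the near end is a pin of level $j$, then the link has length $\Lambda+H$. So the far end is reached after at least $H+\Lambda$ steps. If the far end is a pin of level $j$, it is reached after at least $2H+\Lambda$ steps.

However, every socket, port and hub $h_D$ is within distance $c+H+3L$ of $y$. Every pin of level $j$ is within distance $c+F_0=c+2H$ of $y$. Since $\Lambda=c+4L$, this is a contradiction.

The path from $u$ to $y$ therefore traverses no whole link. The only such paths are those described in the definitions of the gates and of $\lambda$. ∎

### A.3 Proof of Lemma 6

From each hub $h_a$ there is a path of length $F_a$ in $O_j$ to every pin of the row. For $a<D$, it uses the next fan, a rung and a column. For $a=D$, it uses two wires and the exchange, and has length $\ell+4L+(\ell+H)=F_D$.

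Let $v$ be the entry of $t$, or a vertex of the body of $t$ outside the strand of $p=p_i$. We claim that
$$\delta_j(v,p')\le\delta_j(v,p)+1. \tag{3}$$
The strand is a tree. A shortest path from $v$ to $p$ enters it for the last time either at some $m_{a,i}$ or from the port at the end of its wire.

In the first case, the rest of the path has length $F_{a-1}-L$. From $m_{a,i}$ we can instead go to $h_a$ and then to $p'$, using
$$L+F_a=F_{a-1}-L+1$$
steps.

In the second case, the path previously left the body through another port $o$ of the same slot. From $o$ it takes at least $4L+\ell+H$ further steps. Every pin of $t$ is within that distance of $o$. This proves (3).

Suppose that a shortest path from $p$ to $b$ in $G_j$ meets the core. By Lemma 5, it first does so at the entry of $t$. Applying (3) to that entry gives $\delta(b,p')\le\delta(b,p)+1$, contrary to the hypothesis.

So the path avoids the core. Hence $b$ has level $j$, lies in the component of $t$, and satisfies $\delta(b,p)=\delta_j(b,p)$. If $b$ were in the body but outside the strand of $p$, then (3) with $v=b$ would again contradict the hypothesis. ∎
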